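\documentclass[aps]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{Hadronic $b$ quark decays beyond the second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong-interaction corrections to the decay $b\to c\bar u d$ are known through order $\alpha_s^2$. Two classes of higher-order terms are determined here for massless final quarks. The terms with the most light-quark loops, including gluon exchange between the two quark lines, are found in closed form to all orders in $\alpha_s$. They provide the $n_f^2$ part of the third-order rate. The third-order ratio of non-leptonic to semi-leptonic rates is also found completely in the limit of many colors. The third- and fourth-order quark-loop terms are estimated to lower the semi-leptonic branching ratio by about 0.1 percentage point.
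\end{abstract}

\maketitle

Most $b$ quarks decay into three lighter quarks. Predictions for the lifetimes of $b$ hadrons and for the semi-leptonic branching ratio $B_{\rm SL}$ therefore rest on the non-leptonic rate, which receives large QCD corrections. For the dominant channel these are conveniently displayed in the ratio
\be
R=\frac{\Gamma(b\to c\bar u d')}{3\,\Gamma(b\to ce\bar\nu)},\qquad
\frac1{B_{\rm SL}}=3R+\mbox{other channels},
\ee
where $d'$ is the combination of $d$ and $s$ that couples to $u$. The prime is dropped below.

The first-order corrections have long been known \cite{NLO}. Czarnecki, \'Slusarczyk and Tkachov \cite{CST} obtained the $\alpha_s^2$ term of $R$ for massless final quarks, including the exchange of two gluons between the $bc$ and $ud$ lines. The most advanced result is that of Egner, Fael, Sch\"onwald and Steinhauser \cite{EFSS}. They kept the charm mass and used the effective Hamiltonian with the color-singlet operator $O_2=(\bar c\gamma^\mu P_Lb)(\bar d\gamma_\mu P_Lu)$ and its color-exchanged partner $O_1$. In the resulting rate,
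\be
\Gamma(b\to c\bar ud)=\Gamma_0\left(C_1^2G_{11}+C_1C_2G_{12}+C_2^2G_{22}\right),
\ee
$\Gamma_0$ is the massless tree-level semi-leptonic width, and they computed the $G_{ij}$ through $\alpha_s^2$. This leads to $B_{\rm SL}(B_d)=(10.57^{+0.47}_{-0.27})\%$ \cite{total}.

The Wilson coefficients $C_{1,2}$ \cite{BSS,MMNS} and the semi-leptonic rate \cite{SL3} have since reached the third order, but the $G_{ij}$ have not. Running-coupling effects have been summed to all orders for semi-leptonic decays \cite{BBB}. For non-leptonic decays they were studied at order $\alpha_s^2\beta_0$ \cite{BLM}, using the fact that the singlet term factorizes. The interference $G_{12}$ does not factorize, because there even a single gluon can join the two quark lines.

In this paper the terms $\alpha_s^{n+1}n_f^{n}$ of all three $G_{ij}$ are determined for every $n$, where $n_f$ counts the massless flavors. The $\alpha_s^3$ term of $R$ is then found for any $n_f$ at leading order in the number of colors $N_c$. As in \cite{CST}, the final quarks are massless. We first reduce the interference to one new diagram and then show how that diagram is integrated. Throughout, the pole mass is $m_b=1$, the $\overline{\rm MS}$ scale is $\mu=m_b$, and
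\be
a=\frac{\alpha_s}{\pi},\qquad \hat a=\frac{\beta_0a}{4},\qquad \beta_0=11-\frac23n_f,\qquad C_F=\frac43 .
\ee

The highest power of $n_f$ comes from one gluon line carrying a chain of quark loops, so its color structure is that of one-gluon exchange. A gluon joining quarks $i$ and $j$ has the color factor $-T_i\cdot T_j$. Since $\sum_{j\ne i}(-T_i\cdot T_j)=C_F$, the self-energies can be distributed among the pairs. The whole correction is then $a\sum_{i<j}(-T_i\cdot T_j)X_{ij}$. Here the dipole $X_{ij}$ is the relative correction to the rate in an abelian theory where only $i$ and $j$ are charged. Each dipole is gauge invariant and infrared finite.

The pairs $bc$ and $ud$ are singlets in $O_2$, and $bd$ and $cu$ are singlets in $O_1$. A pair that is a singlet in either of the two interfering operators has the factor $C_F$. The remaining pairs have zero trace in $G_{11}$ and $G_{22}$, and the factor $-C_F$ in $G_{12}$ by color conservation. Hence
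\begin{align}
G_{22}&=3\left[1+C_Fa\,(X_{bc}+X_{ud})\right],\qquad
G_{11}=3\left[1+C_Fa\,(X_{bd}+X_{cu})\right],\nonumber\\
G_{12}&=2\left[1+C_Fa\,(X_{bc}+X_{ud}+X_{bd}+X_{cu}-X_{bu}-X_{cd})\right].
\label{dip}
\end{align}

As at first order \cite{NLO}, Fierz identities simplify this result. The symmetry $c\leftrightarrow d$ gives $X_{bd}=X_{bc}$ and $X_{cu}=X_{ud}$. The operator can also be written as $2(\bar cP_Rd^{\,C})(\overline{u^{C}}P_Lb)$, up to a sign, where $C$ denotes charge conjugation. Thus $X_{bu}$ corrects a {\em scalar} heavy-to-light current, and $X_{cd}$ corrects a scalar massless correlator. The semi-leptonic rate is $\Gamma_0(1+C_FaX_{bc})$, so only two quantities are needed for $R$:
\be
v=X_{ud},\qquad \Delta=(X_{bc}-X_{bu})+(X_{ud}-X_{cd}).
\label{vD}
\ee

To sum the chains, the gluon propagator is multiplied by $(-k^2)^{-z}$ in four dimensions. This turns each $X$ into a function $X(z)$ of the Borel variable. The standard procedure \cite{chain} converts this function into $\overline{\rm MS}$ coefficients. In $D=4-2\epsilon$ dimensions the chains add up to
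\[
\frac a{\hat a}\sum_{j\ge1}\frac{F(\epsilon,j\epsilon)}{j}\left(\frac{\hat a}{\epsilon+\hat a}\right)^{j},
\qquad F(0,z)=z\,e^{5z/3}X(z),
\]
with $F$ regular at the origin. Minimal subtraction leaves $a\sum_nX_n\hat a^n$, where
\be
X_n=n!\,[z^{n+1}]F(0,z)+\frac{(-1)^n}{n+1}\,[\epsilon^{n+1}]F(\epsilon,0),
\label{ren}
\ee
and the square brackets extract Taylor coefficients.

The function $F(\epsilon,0)$ is the residue of the ultraviolet pole, and it is the only place where $D$-dimensional algebra enters. It vanishes for the conserved currents in $X_{bc}$ and $X_{ud}$. The scheme of \cite{EFSS} is used, in which
\[
\gamma^\mu\gamma^\nu\gamma^\rho P_L\otimes\gamma_\mu\gamma_\nu\gamma_\rho P_L
=c_S\,\gamma^\mu P_L\otimes\gamma_\mu P_L,\qquad c_S=16-4\epsilon-4\epsilon^2,
\]
up to an evanescent operator. The divergent vertex then has the Dirac factor $c_S$ for the pairs $bu$ and $cd$. It has $6D-4-c_S$ for $bd$ and $cu$, and $(D-2)^2$ for $bc$ and $ud$. The last two both equal $c_V=4(1-\epsilon)^2$, so renormalization preserves the Fierz symmetry.

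Each vertex contributes its Dirac factor times $1/[2D\,\Gamma(2-\epsilon)]$, divided by the normalized quark loop $6\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)/\Gamma(4-2\epsilon)$. The self-energy poles cancel in $\Delta$, and so
\begin{align}
F_\Delta(\epsilon,0)&=-\frac{(1+\epsilon)(3-2\epsilon)\,\Gamma(4-2\epsilon)}{3\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)\Gamma(3-\epsilon)}\nonumber\\
&=-3-\frac\epsilon2+\frac{65}{12}\epsilon^2+\left(\frac{51}8-6\zeta_3\right)\epsilon^3+\left(\frac{361}{48}-\zeta_3-9\zeta_4\right)\epsilon^4+\dots
\label{UV}
\end{align}
This function is equivalent to the large-$n_f$ anomalous dimension of $O_{1,2}$, which was studied in \cite{Pott}.

The two light dipoles follow from known correlators. Write $z_i\equiv i-z$ and
\be
\Sigma(z)=\sum_{j\ge2}(-1)^j\left[\frac1{(j-1+z)^2}-\frac1{(j+1-z)^2}\right].
\ee
At invariant mass squared $s$, the relative corrections to the vector \cite{chain,Beneke} and scalar \cite{BKM} spectral densities are $a\,s^{-z}B_{V,S}\sin(\pi z)/(\pi z)$, with
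\be
B_V=\frac{2\Sigma}{z_1z_2},\qquad B_S=\Sigma+\frac3{z\,z_1z_2}.
\ee
(In the notation of \cite{BKM}, $B_S=3(1+zG_D)/2z$.) The normalized tree-level spectra of the $ud$ and $cd$ pairs are $2(1-s)^2(1+2s)$ and $12s(1-s)^2$. Averaging $s^{-z}$ over them gives $12/(z_1z_3z_4)$ and $24/(z_2z_3z_4)$. Therefore
\be
v(z)=\frac{\sin\pi z}{\pi z}\,\frac{24\,\Sigma}{z_1^2z_2z_3z_4},\qquad
X_{ud}-X_{cd}=\frac{\sin\pi z}{\pi}\,\frac{24}{z_1z_3z_4}\left[\frac{\Sigma}{z_1}-\frac3{z^2z_2^2}\right].
\label{light}
\ee
The function $v$ is the one familiar from hadronic $\tau$ decays.

The new part is the heavy difference $H=X_{bc}-X_{bu}$. Diagrams with both ends of the gluon on the $b$ line cancel in it. The light-quark self-energies cancel too. Indeed, in coordinate space the three massless propagators enter as $(S_c\cdot S_d)\slashed S_u$, each is proportional to $x^\mu$, and a self-energy only multiplies one of them by a function of $x^2$. What remains is the gluon joining $b$ to the charged light quark, together with its mirror image.

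Let $p$, $k$ and $q$ be the momenta of the $b$ quark, the gluon and the neutral pair. Define
\[
r=p-q,\quad l=p-k,\quad n=r-k,\quad s=q^2,\quad \sigma=1-s,\quad \lambda=l^2,\quad \kappa=k^2 .
\]
The tree-level weights $T_V=\sigma(1+2s)/2$ and $T_S=3s\sigma$ are normalized by $4\int_0^1ds\,\sigma T=1$. Only three momenta are independent, so $\gamma_5$ does not contribute. With the same normalization, the numerators of the vector and scalar diagrams are
\begin{align}
N_V&=(q_\mu q_\nu-s\,g_{\mu\nu})\,\tfrac14{\rm Tr}\!\left[\gamma^\mu\slashed r\gamma^\alpha\slashed n\gamma^\nu(\slashed l+1)\gamma_\alpha(\slashed p+1)\right]\nonumber\\
&=-2(\lambda n-n^2l)\cdot(r-r^2p)+4(n\cdot q)(r\cdot q)+4s\left[2(r\cdot l)(n\cdot p)-n\cdot r\right],\nonumber\\
N_S&=6s\,\tfrac14{\rm Tr}\!\left[\slashed r\gamma^\alpha\slashed n(\slashed l+1)\gamma_\alpha(\slashed p+1)\right]
=12s\left[2(n\cdot l)(r\cdot p)-n\cdot r\right].
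\end{align}
The diagram has a virtual and a real cut. The parameter integrals below converge for $-1<z<0$, and the results are continued analytically.

In the virtual cut $r^2=0$ and
\be
H_{\rm virt}=-2\int_0^1ds\,\sigma\int\frac{d^4k}{i\pi^2}\,\frac{N_V-N_S}{(-k^2)^{1+z}(-n^2)(1-\lambda)} .
\ee
Introduce Feynman parameters through $k=k'+\rho(\bar\xi p+\xi r)$, where a bar means $\bar\xi=1-\xi$, and put $\eta=1-\xi s$. The $k'$ integration leaves the weight $\rho\bar\rho^{\,z}(\rho^2\bar\xi\eta)^{-1-z}$ times $f_0+\rho f_1+\rho^2f_2$, with
\begin{align}
f_0&=\sigma^2(1-4s),\qquad f_1=\sigma\left[6s\sigma-(1+2s)\eta+(4+2s)s\bar\xi\,\right],\nonumber\\
f_2&=\sigma\bar\xi\left[s(\bar\xi-10\eta)-(1-22s)\eta/z\right].
\end{align}
The $1/z$ term comes from the part quadratic in $k'$, namely $k'^2(4T_V-16T_S)/4$ after angular averaging. The three $\rho$ integrals equal $G$ times $-1/(2z)$, $1/z_1$ and $(1-2z)/(z_1z_2)$, where $G=\Gamma(1+z)\Gamma(1-2z)/\Gamma(1-z)$.

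The $\xi$ integrals $I_{ij}=\int_0^1d\xi\,\bar\xi^{\,i-1-z}\eta^{\,j-1-z}$ obey two relations,
\[
I_{i,j+1}=sI_{i+1,j}+\sigma I_{ij},\qquad (i-z)I_{i,j+1}+(j-z)sI_{i+1,j}=1 .
\]
The first follows from $\eta=s\bar\xi+\sigma$ and the second from integration by parts. They express all the integrals through $\phi=I_{10}$:
\[
\sigma I_{00}=-\tfrac1z-2s\phi,\quad I_{01}=-\tfrac1z-s\phi,\quad (1-2z)I_{11}=1-z\sigma\phi,\quad sI_{20}=I_{11}-\sigma\phi .
\]
In terms of the moments $m_j=\int_0^1ds\,\sigma^2s^j\phi$,
\be
H_{\rm virt}=-\frac{2G}{z\,z_1z_2}\left[\frac{z_3}2+z^2m_0+(2-15z+5z^2)m_1-(8-18z+6z^2)m_2\right].
\ee

The series $\phi=\sum_{j\ge0}s^j(1+z)_j/(1-z)_{j+1}$, written with rising factorials, gives $\int_0^1\phi\,ds=\Psi/z$ with $\Psi=\psi(1-z)-\psi(1-2z)$. It also shows that $s\sigma\phi'+[z_1-(1+z)s]\phi=1$. Integrating this equation with the weights $1$, $\sigma$, $\sigma^2$ and $\sigma^2s$ yields
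\[
z_2m_0=2(1-2z)\frac\Psi z-\frac52,\qquad z_3m_1=zm_0+\frac13,\qquad z_4m_2=(1+z)m_1+\frac1{12}.
\]
Define
\be
g(z)=\frac{\Gamma(1-2z)}{\Gamma^2(1-z)},\qquad
\cD=\frac{24-31z+86z^2}{3}-10z(1-2z)\frac d{dz}.
\label{gD}
\ee
Since $g'=2\Psi g$ and $G/z=\pi g/\sin\pi z$, the virtual cut becomes
\be
H_{\rm virt}=-\frac2{z_1z_3z_4}\,\frac\pi{\sin\pi z}\,\cD g .
\label{virt}
\ee

For the real cut, the modified propagator is written as a superposition of gluons of mass squared $\kappa$, with weight $-\kappa^{-1-z}\sin(\pi z)/\pi$, as in \cite{BBB}. The ratio of three- to two-body phase space is $d\lambda\,dr^2/(16\pi^2\sigma)$, so
\be
H_{\rm real}=-\frac{2\sin\pi z}\pi\,W,\qquad
W=\int\frac{d\kappa\,d\lambda}{\kappa^{1+z}(1-\lambda)}\int\frac{ds\,dr^2}{r^2}\,(N_V-N_S).
\ee
Now $n^2=0$, and $N_V-N_S=N_0+r^2N_1+r^4\lambda$ with
\begin{align}
N_0&=(1-4s)(1-s)(\lambda-s)+\kappa(\lambda-2s\lambda+4s^2-6s)+2s\kappa^2,\nonumber\\
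N_1&=\lambda(\lambda-2-\kappa)+s(7-7\lambda-2\kappa)+4s^2 .
\end{align}

Let $0<y<x<1$ be the light-cone components of $l$. Then $\lambda=xy$, $\kappa=\bar x\bar y$ and $d\kappa\,d\lambda=(x-y)\,dx\,dy$. The inner region is $0<s<\lambda$ and $\bar x(1-s/x)<r^2<\bar y(1-s/y)$. The $r^2$ integral of $N_0/r^2$ gives logarithms, which are integrated by parts in $s$ with the primitive $P(t)=\int_0^tN_0\,ds$. The complete inner integral is
\be
-P(y)\ln\bar x+P(x)\ln\bar y+(x-y)\lambda\left[\frac{(1-\lambda)(1+2\lambda)}6+\frac{\kappa(5\lambda-4)}3-\frac{4\kappa^2}3\right],
\ee
where $P(y)=y\bar y^2(3-4y/3)-(1-\lambda)\,y(18-29y+10y^2)/6$.

The symmetry $x\leftrightarrow y$ extends the integration to the unit square. After division by $1-\lambda$, using $(x-y)y=1-y^2-(1-\lambda)$, one finds
\begin{align}
W&=\int_0^1\!\!\int_0^1\frac{dx\,dy}{\kappa^{1+z}}\left\{-\ln\bar x\left[\frac{10\bar y^3+3\bar y^4-4\bar y^5}{3(1-\lambda)}+A\right]+\frac{(x-y)^2}2\left[\frac{\kappa-4\kappa^2}{3(1-\lambda)}+B\right]\right\},\label{W}\\
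A&=-\frac{\bar y^2(5+4\bar y)}3+\frac{(x-y)(1-\bar y^2)(1-10\bar y)}6,\qquad
B=\frac{\lambda(1+2\lambda)}6-\frac{\kappa(1+5\lambda)}3+\frac{4\kappa^2}3 .\nonumber
\end{align}
The polynomials $A$ and $B$ lead to Euler integrals. They contribute
\begin{align}
W_A&=\frac1{6z^2}\left(\frac1{z_1}-\frac{20}{z_2}-\frac9{z_3}+\frac{10}{z_4}\right)+\frac1{6z_1^2}\left(\frac1z+\frac{10}{z_1}+\frac1{z_2}-\frac{10}{z_3}\right),\nonumber\\
W_B&=\frac{E_1(-z)+2E_2(-z)}6-\frac{E_0(z_1)+5E_1(z_1)}3+\frac43E_0(z_2),
\end{align}
where $E_j(\alpha)=j!\,(j+1)!/[(\alpha)_{j+2}(\alpha+1)_{j+2}]$ is the integral of $\frac12(x-y)^2\kappa^{\alpha-1}\lambda^j$.

The other terms belong to one symmetric family,
\be
J(\alpha,\beta)=\int_0^1\!\!\int_0^1dx\,dy\,\frac{\bar x^{\alpha-1}\bar y^{\beta-1}}{1-xy}=\sum_{j\ge1}t_j,\qquad
t_j=\frac{[(j-1)!]^2}{(\alpha)_j(\beta)_j}.
\ee
Summing the differences of consecutive terms of $(j+\alpha-1)t_j$ gives the recurrence
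\be
(\alpha+\beta-1)J(\alpha,\beta)-\beta J(\alpha,\beta+1)=\frac1\beta .
\label{rec}
\ee
With its help, the terms of Eq.~(\ref{W}) containing $1/(1-\lambda)$ become
\be
W_J=-\frac1{z_3z_4}\left[\left(20z_2\,\partial_\alpha+\frac{13z-8}3\right)J(\alpha,z_3)+\frac4{3z_3}\right]_{\alpha=-z}+\frac{M(z_1)-4M(z_2)}3,
\ee
where $M(\alpha)=J(\alpha,\alpha+2)-J(\alpha+1,\alpha+1)$. Further use of Eq.~(\ref{rec}) gives
\begin{gather}
z_2J(\alpha,z_3)=\frac\alpha{z_1}\left[(\alpha+z_1)J(\alpha+1,z_1)-\frac1{z_1}\right]+\frac1\alpha-\frac1{z_2},\nonumber\\
M(\alpha)=\frac1{\alpha(\alpha+1)^2}-\frac{J(\alpha+1,\alpha+1)}{\alpha+1},\qquad
J(\alpha+1,\alpha+1)=\frac{4\alpha-2}\alpha J(\alpha,\alpha)-\frac3{\alpha^2}.
\label{diag}
\end{gather}
A single master integral remains,
\be
\cJ(z)=J(z_1,z_1)=\sum_{j\ge1}\frac1{j^2}\prod_{i=1}^j\left(1-\frac zi\right)^{-2}.
\ee
By symmetry, $\partial_\alpha J(\alpha+1,z_1)=-\cJ'/2$ at $\alpha=-z$. Adding $W_A+W_B+W_J$ and decomposing the rational part into partial fractions gives
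\be
W=\frac{\cD\cJ+Q}{z_1z_3z_4},\qquad
Q=\frac1{z^2}+\frac4{3z}+\frac{10}{z_1^2}+\frac8{3z_1}+\frac1{z_2^2}+\frac{17}{3z_2}-\frac{86}3 .
\label{real}
\ee
The operator $\cD$ of the virtual cut has reappeared, although the two cuts were computed independently.

Equations (\ref{light}), (\ref{virt}) and (\ref{real}) combine into the main result of this paper,
\be
\boxed{\;\Delta(z)=-\frac2{z_1z_3z_4}\left\{\frac\pi{\sin\pi z}\,\cD g+\frac{\sin\pi z}\pi\left[\cD\cJ+Q-\frac{12\,\Sigma}{z_1}+\frac{36}{z^2z_2^2}\right]\right\}.\;}
\label{main}
\ee
Together with Eqs.~(\ref{ren}) and (\ref{UV}), it fixes every coefficient in
\be
R=\left(C_1^2+C_2^2+\frac23C_1C_2\right)\left(1+C_Fa\sum_{n\ge0}v_n\hat a^n\right)+\frac23C_1C_2\,C_Fa\sum_{n\ge0}\Delta_n\hat a^n .
\label{R}
\ee
The series multiplying the Wilson coefficients are exact in the highest power of $n_f$ at each order.

The first coefficients follow from the expansions
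\begin{gather*}
g=1+\zeta_2z^2+2\zeta_3z^3+\tfrac{19}4\zeta_4z^4+\dots,\qquad
\cJ=\zeta_2+4\zeta_3z+\tfrac{41}4\zeta_4z^2+\dots,\\
\Sigma=\tfrac34+\left(\tfrac74-3\zeta_3\right)z+\tfrac{45}{16}z^2+\left(\tfrac{31}8-\tfrac{15}2\zeta_5\right)z^3+\dots,
\end{gather*}
where that of $\cJ$ uses standard Euler sums. The curly bracket of Eq.~(\ref{main}), multiplied by $z$, is then
\[
18+\left(\tfrac{27}2-6\zeta_2\right)z^2-\left(\tfrac76+\tfrac43\zeta_2+16\zeta_3\right)z^3
+\left(\tfrac{607}6\zeta_2+174\zeta_3-\tfrac{607}2\zeta_4-\tfrac{219}8\right)z^4+\dots
\]
This gives
\begin{align}
\Delta_0&=-\frac{41}4,\qquad \Delta_1=-\frac{361}{16}+\zeta_2\simeq-20.918,\nonumber\\
\Delta_2&=-\frac{51829}{864}+\frac{125}{18}\zeta_2+\frac{10}3\zeta_3\simeq-44.557,\nonumber\\
\Delta_3&=-\frac{250663}{1152}-\frac{493}8\zeta_2-\frac{487}4\zeta_3+\frac{1223}4\zeta_4\simeq-134.39,
\end{align}
while $v_0,\dots,v_3=0.75,\ 1.7063,\ 4.2636,\ 10.316$. The coefficients $\Delta_2$, $\Delta_3$ and all later ones lie beyond the order of \cite{CST,EFSS}.

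Absolute rates follow from Eq.~(\ref{dip}) and the semi-leptonic coefficients of \cite{BBB}. The one needed at third order is $X_{bc,2}=34.409913\,(25/8-\pi^2/2)$. The $a^3n_f^2$ terms are therefore
\be
G_{11}=G_{22}:\ \ -6.4457\,a^3n_f^2,\qquad\qquad G_{12}:\ \ -7.5977\,a^3n_f^2 .
\ee

The result can be tested in several ways. At first order $X_{bc}+X_{ud}=31/8-\pi^2/2$. The value of $\Delta_0$ then gives $G_{12}=2-(17+4\pi^2/3)a$, as in \cite{EFSS}. The function $Q$ has a separate test. For $z\to-\infty$ only $\kappa\simeq1$ matters, and phase space forces $W={\cal O}(z^{-8})$. Correspondingly, $Q$ cancels the first five terms of the expansion of $\cD\cJ$ in $1/z$.

The scheme can be checked at three loops. The ultraviolet tail of $\Delta(z)$ is $-3\int dk_E^2\,(k_E^2)^{-1-z}$. In the full theory it is cut off by the factor $M_W^2/(M_W^2+k_E^2)$. The difference between the two theories, $3\pi M_W^{-2z}/\sin\pi z$, determines the Wilson coefficient. Equation (\ref{ren}), with $-F_\Delta(\epsilon,0)$ as the residue and $\mu=M_W$, gives
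\[
C_1(M_W)=\frac{\alpha_s}{4\pi}\left[\frac{11}2+\left(\frac{55}8+\frac{\pi^2}2\right)\hat a+\left(\frac{541}{216}+\frac{5\pi^2}3+2\zeta_3\right)\hat a^2+\dots\right].
\]
The highest powers of $n_f$ agree with the one-, two- and three-loop results in \cite{MMNS}. Equation (\ref{R}) can thus be used directly with those coefficients, and the terms from $F_\Delta(\epsilon,0)$ cancel in the physical rate.

The poles of $\Delta(z)$ provide a test that involves all orders. The heavy quark expansion allows no ambiguity of order $\Lambda/m_b$ in $R$, and none of order $\Lambda^2/m_b^2$ is expected from a single chain \cite{BBB}. At $z=1/2$ both $g$ and $\cJ$ behave as $1/(1-2z)$, but $\cD$ maps this to a regular function. Near $z=1$, Eqs.~(\ref{gD}) and (\ref{diag}) give
\[
\cD g=5-\frac{49}6z_1+\dots,\qquad \cD\cJ+Q=-\frac5{z_1^2}+\frac{49}{6z_1}+\dots,
\]
and $\Sigma(1)=0$. Both the double and the single pole of $\Delta$ at $z=1$ therefore cancel.

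The first infrared singularity is $\Delta\simeq-4/(z-3/2)^2$. The term $-4\pi\kappa^{3/2}\ln\kappa$ in the semi-leptonic rate with a massive gluon \cite{BBB} gives $X_{bc}$ the opposite double pole. Thus $G_{11}$ and $G_{22}$ have a double pole and $G_{12}$ has none. This matches the massless Darwin coefficients of \cite{LPR}, which contain a logarithm in the two diagonal terms but not in the interference.

The third order can also be completed in a second limit. Return to the diagrams with an explicit $W$ boson, as classified in \cite{CST}. Those with gluons between the two quark lines exchange a color singlet and are suppressed by $1/N_c^2$. Closed $b$ loops are suppressed by $1/N_c$ and are omitted. All other diagrams factorize. Their sum $R_{\rm fact}$ is the average of the normalized vector spectral density,
\[
1+K_1a(s)+K_2a^2(s)+\left(K_3-\frac{\pi^2\beta_0^2}{48}K_1\right)a^3(s)+\dots,
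\]
over the QCD-corrected semi-leptonic spectrum. Here $a(s)$ is the coupling at $\mu^2=s$, $K_1=3C_F/4$, and $K_{2,3}$ are the coefficients of the Adler function \cite{Adler}.

Expanding $a(s)$ around $s=1$ introduces moments of $\ell=-\ln s$. At tree level $\langle\ell\rangle=19/12$ and $\langle\ell^2\rangle=265/72$, as in $\tau$ decay. The third order also requires the one-loop shift $C_Fa\chi$ of $\langle\ell\rangle$. With $w=(1-s)^2(1+2s)$, the spectrum is \cite{JK}
\begin{align}
\frac1{\Gamma_0}\frac{d\Gamma}{ds}=2w-C_Fa\Big\{&w\left[\tfrac23\pi^2+4\,{\rm Li}_2(s)+2\ln s\ln(1-s)\right]+(1-s)^2(5+4s)\ln(1-s)\nonumber\\
&+2s(1+s)(1-2s)\ln s-\tfrac12(1-s)(5+9s-6s^2)\Big\}.
\end{align}
The coefficient of $C_Fa$ integrates to $25/8-3\zeta_2$. With the weight $\ell$ it integrates to $199/24-25\zeta_2/3+2\zeta_3$. Subtracting $19/12$ times the first integral from the second gives
\be
\chi=\frac{107}{32}-\frac{43}{12}\zeta_2+2\zeta_3\simeq-0.1465 .
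\ee
Consequently
\begin{align}
R_{\rm fact}=1+K_1a&+\left(K_2+\frac{19}{48}\beta_0K_1\right)a^2
+\bigg[K_3+\frac{19}{12}\left(\frac{\beta_0K_2}2+\frac{\beta_1K_1}{16}\right)\nonumber\\
&+\frac{\beta_0^2K_1}{16}\left(\frac{265}{72}-\frac{\pi^2}3\right)+\frac{\beta_0K_1}4C_F\chi\bigg]a^3+{\cal O}(a^4).
\end{align}
With the color factors taken at large $N_c$, this is the complete ratio for $N_c\to\infty$ at fixed $\alpha_sN_c$ and $n_f/N_c$. For three colors and four light flavors, $K_2=1.525$, $K_3=2.759$ and $\beta_1=154/3$, so that
\be
R_{\rm fact}=1+a+4.82\,a^2+19.2\,a^3 .
\ee
This extends the factorizable correction $\delta_1$ of \cite{CST} by one order. The term with $\chi$ is the first by which the series differs from that for $\tau$ decay.

To gauge the size of the terms in Eq.~(\ref{R}), one may use the full $\beta_0=25/3$ in place of its $n_f$ part. This step is a customary estimate and not a derivation. It can be tried at second order, where the massless results of \cite{EFSS} give
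\[
\frac{3G_{12}}{2G_{22}}=1-\frac{41}3a-60.2\,a^2 .
\]
The estimate of the last coefficient is $C_F\Delta_1\beta_0/4=-58.1$. For $G_{22}$ itself it is less reliable, since it misses the sizable exchange of two gluons.

Take $\alpha_s=0.216$, with $C_1=-0.163$ and $C_2=1.049$ at $\mu=4.8$~GeV \cite{total}. The third- and fourth-order terms of Eq.~(\ref{R}) then raise $R$ by $0.018$ and $0.007$. More than half of each comes from the new function $\Delta$. Since $\delta B_{\rm SL}=-3B_{\rm SL}^2\,\delta R$, this channel alone lowers $B_{\rm SL}$ by about $0.08$ percentage points.

The present results are not the full third-order correction. Non-factorizable terms with fewer powers of $n_f$ remain unknown, and the charm mass has been neglected. Its effect on the one-gluon interference is mild, since it changes the coefficient of $\ln(M_W/m_b)$ in \cite{CST} only from $1.875$ to $1.79$. It may be larger at higher orders, and in $b\to c\bar cs$. The decomposition (\ref{dip}) holds for arbitrary masses and offers a starting point for including it.

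The free-quark non-leptonic rate is now known at third order in two limits, and at every order in one of them. The estimated shift of $B_{\rm SL}$ is smaller than the present theoretical uncertainty, but it matters for a comparison with experiment at the level of one percent. The analytic coefficients will also serve as checks of a complete third-order calculation.

\end{document}
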